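\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{\mathbf{1}}
\title{Robust Implementation with Costly Information for Every Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} A planner relies on two agents who can learn the state at a cost. With probability $\eta$, their preferences and costs may be arbitrary. Pei and Strulovici showed that every social choice function is robustly implementable if either these costs are bounded or one state is strictly the most likely. I show that neither assumption is needed. One finite mechanism with strict incentives works for all priors that give each state a specified minimum probability. Its error is at most $(1+\varepsilon)\eta$, and the coefficient $1$ cannot be lowered. It tolerates trembles, noisy signals, and bounded payoffs from messages. A second mechanism allows the rare types to have arbitrary payoffs from messages. For a non-constant objective, no finite mechanism can allow this together with small message costs for the remaining types.\\

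\noindent\textbf{Keywords:} Robust Implementation, Costly Information, Contagion, Strict Robustness.

\section{Introduction}\label{sec1}
A planner who cannot verify the state can still pay two agents to investigate it, by rewarding them when their reports agree. Such rewards are vulnerable to contagion. An agent who suspects that his partner always sends the same report wants to send it too. Through higher-order beliefs, a bias that is very unlikely can then stop all investigation.

Pei and Strulovici (2021), henceforth PS, ask whether the planner can prevent this. Following Kajii and Morris (1997), they require that some equilibrium approximately implement the objective whenever the agents' payoffs agree with the planner's model with high ex ante probability. They prove that every social choice function can be implemented in this sense under either of two hypotheses: the learning costs of all types have a known bound (their Theorem 1), or one state is strictly more likely than each of the others (their Theorem 2). Their extension to trembles and noisy signals (their Theorem 3) uses the second hypothesis. All three results assume that no type cares directly about messages.\footnote{Theorem numbers refer to the arXiv version. Later versions, leading to Pei and Strulovici (2025), also treat uncertainty about the state distribution and a continuum of states. I know of no earlier result that drops both hypotheses.}

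Theorem \ref{T1} below removes both hypotheses. The planner need not know the prior or the payoffs of normal types. She needs only a lower bound on the probability of each state and upper bounds on normal types' costs and biases. If some agent is abnormal with probability at most $\eta$, the error is at most $(1+\varepsilon)\eta$, where $\varepsilon>0$ is hers to choose. Proposition \ref{P1} shows that the coefficient $1$ is optimal for every non-constant deterministic objective. Theorem \ref{T2} adds trembles, noisy signals, and bounded payoffs from messages.

The mechanism, which I call the \textit{Claim-and-Endorse Rule}, separates the report that determines the outcome from the messages on which the agents coordinate. A claim that some state has occurred is rewarded if the other agent makes the same claim. It is fined unless the other agent endorses it. In equilibrium, an uninformed agent claims nothing, and he endorses every state as long as he thinks claims are not too unlikely. His partner therefore risks no fine by telling the truth. An informed agent endorses only the true state, which makes uninformed claims unprofitable.

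I then ask whether the restriction on payoffs from messages can be removed altogether. The answer is as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Payoffs from messages & rare types: bounded & rare types: arbitrary\\
\hline
other types: none & possible (Theorem \ref{T2}) & possible (Theorem \ref{T3})\\
\hline
other types: small & possible (Theorem \ref{T2}) & impossible (Theorem \ref{T4})\\
\hline
\end{tabular}
\end{center}
For a planner who knows only bounds on normal payoffs, each entry holds for every full-support prior and every non-constant objective. In the last case, no finite mechanism guarantees anything better than a coin toss in a binary decision.

Section \ref{sec2} explains the mechanism in an example, and Section \ref{sec3} sets out the model. Section \ref{sec4} proves the main results. Section \ref{sec5} treats arbitrary payoffs from messages, and Section \ref{sec6} discusses related work.

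\section{Example}\label{sec2}
Take the trial example of PS, with a defendant who is guilty with probability exactly $1/2$. The planner wants a conviction if and only if he is guilty. A normal agent maximizes his transfer, less $c$ if he investigates.

Circumstance $\omega_k$ has probability $\eta(1-\eta)^k$ for $k\ge 0$, where $\eta\le 1/2$. Agent 1's information partition is $\{\omega_0\},\{\omega_1,\omega_2\},\dots$, and agent 2's is $\{\omega_0,\omega_1\},\{\omega_2,\omega_3\},\dots$. All types are normal except type $\{\omega_0\}$, who gains enormously from a conviction and finds investigation prohibitively costly.

\paragraph{The Difficulty with Equally Likely States:} The Augmented Status Quo Rule of PS offers this type a second way to ask for conviction. It pays $R^0$ when the other agent reports innocence, whereas two ordinary reports of guilt pay $R^2$. Stopping contagion requires $R^2>R^0$. Steering the biased type to the second message requires $R^0\Pr(\text{innocent})\ge R^2\Pr(\text{guilty})$. With equally likely states, these requirements conflict.

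\paragraph{Claims and Endorsements:} Let agent 1 report a verdict, which is implemented. Each agent may also claim, and may endorse, any of the two verdicts. Transfers are the sum of the following amounts, multiplied by $R>5c$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & always & if the other claims $j$ & if the other does not endorse $j$\\
\hline
claim $j$ & $-1/8$ & $+1$ & $-1$\\
endorse $j$ & $-1/16$ & $+1$ & $0$\\
report $j$ (agent 1) & $0$ & $+1$ & $0$\\
\hline
\end{tabular}
\end{center}
Suppose that every normal type investigates and then claims, endorses, and reports only the truth. The biased type reports guilt, which has no effect on agent 2's transfer. A claim is worth $\frac12-\frac18-\frac12<0$ to him, and an endorsement is worth $\frac12-\frac1{16}>0$. So he claims nothing and endorses both verdicts.

Type $\{\omega_0,\omega_1\}$ of agent 2 believes that he most likely faces the biased type. Nevertheless, a true claim is never fined, and it is matched with probability at least $1/3$. An uninformed claim loses money. Investigating therefore gains him at least $R(\frac13-\frac18)>c$. All other types face a truthful partner, and they too prefer to be truthful. The verdict is correct outside $\omega_0$.

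\section{General Model}\label{sec3}
\paragraph{Primitives:} The set of states $\Theta$ has $n\ge2$ elements, the set of outcomes $Y$ is finite, and the prior $q\in\Delta(\Theta)$ has full support. The objective is $f:\Theta\to\Delta(Y)$. A finite mechanism consists of finite message sets $M_1,M_2$, an outcome function $g:M_1\times M_2\to\Delta(Y)$, and transfers $t_i:M_1\times M_2\to\mathbb R$. These functions extend bilinearly to mixed messages. Each agent $i$ privately chooses whether to learn $\theta$ ($\chi_i=1$) or not ($\chi_i=0$). The agents then send messages simultaneously.

\paragraph{Robustness Concerns:} A \textit{perturbation} specifies a countable set $\Omega$ of circumstances, a common prior on $\Omega$, an information partition for each agent, and payoffs
\begin{equation}\label{payoff}
t_i(m_1,m_2)-\widetilde c_i(\omega)\chi_i+\widetilde u_i(\omega,\theta,y)+\psi_i(\omega,\theta,m_1,m_2),\qquad \widetilde c_i\ge0 .
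\end{equation}
The circumstance $\omega$ is independent of $\theta$. A \textit{type} is a cell of an agent's partition. Each type has positive probability, and the terms in (\ref{payoff}) are integrable conditional on each type. The perturbation is a \textit{cheap-talk} perturbation if $\psi_1=\psi_2=0$.

Fix $\overline c,\overline u\ge0$. A type of agent $i$ is \textit{normal} if, at each of its circumstances,
\[
\widetilde c_i(\omega)\le\overline c\quad\text{and}\quad|\widetilde u_i(\omega,\theta,y)-\widetilde u_i(\omega,\theta,y')|\le\overline u\ \text{ for all }\theta,y,y'.
\]
In an \textit{$\eta$-perturbation}, both agents are normal with probability at least $1-\eta$. If a strategy profile $\sigma$ induces the outcome distribution $g_\sigma(\theta)$ in state $\theta$, its \textit{error} is
\[
\err(\sigma)=\max_\theta\|g_\sigma(\theta)-f(\theta)\|_{\mathrm{TV}}=\max_\theta\max_{S\subset Y}|g_\sigma(\theta)(S)-f(\theta)(S)|.
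\]

A \textit{plan} for a type is either a message sent without learning, or a decision to learn together with a message for each state. Equilibrium means Bayesian Nash equilibrium in mixed plans. If each type is confined to a nonempty set of plans, the resulting \textit{restricted game} has an equilibrium by the Kakutani--Fan--Glicksberg theorem. Indeed, its strategy profiles form a countable product of simplices, on which each type's payoff is continuous by dominated convergence.

\paragraph{Remark:} PS consider cheap-talk perturbations and call a type normal only if it has given baseline payoffs $(u_i,c_i)$. For suitable $\overline u$ and $\overline c$, each of their $\eta$-perturbations is an $\eta$-perturbation as defined here. An error bound that vanishes with $\eta$ therefore gives robust implementation in their sense.

\section{Main Results}\label{sec4}
Fix $\kappa\in(0,1/n]$ and $\varepsilon\in(0,1]$. Let $\mathcal Q_\kappa$ be the set of priors with $q(\theta)\ge\kappa$ for every $\theta$. Each full-support prior lies in some $\mathcal Q_\kappa$.

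\subsection{Robust Implementation under Any State Distribution}
\begin{Theorem}\label{T1}
For every $f$, there is a finite mechanism with the following property. For every $q\in\mathcal Q_\kappa$, every $\eta\ge0$, and every cheap-talk $\eta$-perturbation, there is an equilibrium $\sigma$ with
\[
\err(\sigma)\le(1+\varepsilon)\eta.
\]
When all types are normal, this equilibrium is strict.
\end{Theorem}

Some restriction on the prior is unavoidable if a single mechanism is to work. Learning is worth at most $(1-\max_\theta q(\theta))(2\max|t_i|+\overline u)$ to a normal type. For a fixed mechanism and positive costs, no normal type learns when the prior is almost degenerate.

\paragraph{Claim-and-Endorse Rule:} Set
\[
p=\frac{\varepsilon}{12},\qquad K=\frac2\kappa,\qquad b=\frac pK,\qquad \alpha=\frac p2,\qquad \beta=\frac{\kappa b}{4},
\]
so that $\beta<b<\alpha$. Choose $R$ with $R\beta>\overline u+\overline c$. Agent $i$ submits a set $A_i\subset\Theta$ of \textit{claims} and a set $E_i\subset\Theta$ of \textit{endorsements}. Agent 1 also submits a \textit{report} $r\in\Theta$. The outcome is $f(r)$, and
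\begin{equation}\label{transfer}
\frac{t_i}{R}=\sum_{j\in A_i}\Big(\one\{j\in A_{-i}\}-\alpha-K\one\{j\notin E_{-i}\}\Big)+\sum_{j\in E_i}\Big(\one\{j\in A_{-i}\}-\beta\Big)+\one\{i=1,\ r\in A_2\}.
\end{equation}
Adding a constant makes all transfers nonnegative without changing incentives. An agent is \textit{truthful} if he learns $\theta$ and sends $A_i=E_i=\{\theta\}$, together with $r=\theta$ if he is agent 1.

Fix a prior and a perturbation as in the theorem. The proof has three steps.

\paragraph{Step 1: Bounding Contagion} Let $T$ be the disjoint union of the two agents' sets of types, and let $\mu(\tau)$ be the probability of type $\tau$, so that $\mu(T)=2$. For $X\subset T$, let $P(X|\tau)$ be the probability that $\tau$ assigns to the other agent's type being in $X$. Define
\[
e(X,X')=\sum_{\tau\in X}\mu(\tau)P(X'|\tau).
\]
By the common prior, $e$ is symmetric, and $\frac12e(X,X)$ is the probability that both agents' types lie in $X$.

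\begin{Lemma}\label{L1}
There are disjoint sets $C,Z\subset T$ such that:
\begin{enumerate}
\item every $\tau\in C$ is normal and satisfies $P(C|\tau)-KP(Z|\tau)\ge p$;
\item every $\tau\notin Z$ satisfies $P(C|\tau)\ge b$;
\item both agents' types lie in $C$ with probability at least $1-(1+\varepsilon)\eta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $G$ be the set of normal types. Choose $C\subset G$ and $Z\subset T$ to maximize
\[
W(C,Z)=\tfrac12e(C,C)-p\mu(C)-Ke(C,Z)+p\mu(Z).
\]
A maximizer exists because $W$ is continuous on the compact space $\{0,1\}^G\times\{0,1\}^T$. No type meets itself. Hence removing $\tau$ from $C$ lowers $W$ by $\mu(\tau)[P(C|\tau)-p-KP(Z|\tau)]$, which proves the first statement. Adding $\tau$ to $Z$ raises $W$ by $\mu(\tau)[p-KP(C|\tau)]$, and removing it has the opposite effect. So $P(C|\tau)\ge b$ outside $Z$ and $P(C|\tau)\le b$ in $Z$. Since $b<p$, the two sets are disjoint.

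Let $d=1-\frac12e(C,C)$. Then $\mu(T\setminus C)\le2d$. Types in $Z$ assign probability at least $1/2$ to $T\setminus C$, so
\[
\mu(Z)\le2e(Z,T\setminus C)\le2\mu(T\setminus C)\le4d.
\]
The inequality $W(C,Z)\ge W(G,\emptyset)$ now gives
\[
d\le\eta+p\mu(G\setminus C)+p\mu(Z)\le\eta+6pd.
\]
Thus $d\le\eta/(1-\varepsilon/2)\le(1+\varepsilon)\eta$.
\end{proof}

\paragraph{Step 2: The Restricted Game} Impose the following restrictions on plans.
\begin{enumerate}
\item[(a)] A type who does not learn claims nothing. A type who learns $\theta$ neither claims nor endorses any other state.
\item[(b)] A type outside $Z$ endorses every state if he does not learn, and endorses $\theta$ if he learns $\theta$.
\item[(c)] Every type in $C$ is truthful.
\end{enumerate}
The truthful plan satisfies all three, so the restricted game has an equilibrium $\sigma$. Lemma \ref{L1} and the independence of $\omega$ and $\theta$ give $\err(\sigma)\le(1+\varepsilon)\eta$.

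\paragraph{Step 3: Removing the Restrictions} Fix a type $\tau$ whose opponent follows $\sigma$. The following changes of plan raise his expected transfer, conditional on his information when he makes them. Gains are measured in units of $R$.
\begin{enumerate}
\item[(i)] \textit{Without learning, drop a claim $j$.} Let $\ell$ be the probability that the opponent learns. By (a), the opponent claims $j$ with probability at most $\ell q(j)$ and fails to endorse $j$ with probability at least $\ell(1-q(j))$. Since $K(1-q(j))\ge1$, the gain is at least
\[
\alpha+\ell\big[K(1-q(j))-q(j)\big]\ge\alpha.
\]
\item[(ii)] \textit{After learning $\theta$, drop a claim or an endorsement of $j\ne\theta$.} The opponent never claims $j$ in this state. The gain is at least $\beta$.
\item[(iii)] \textit{If $\tau\notin Z$, add an endorsement required by (b).} The opponent is truthful with probability at least $b$. The gain is at least $\kappa b-\beta$ without learning, and at least $b-\beta$ after learning.
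\item[(iv)] \textit{If $\tau\in C$ has learned $\theta$, add the claim $\theta$.} Types in $C$ claim $\theta$, and types outside $Z$ endorse it. The gain is at least $P(C|\tau)-\alpha-KP(Z|\tau)\ge p/2$.
\item[(v)] \textit{If $\tau\in C$ is a type of agent 1 and has learned $\theta$, replace a false report by $\theta$.} A false report is never matched by a claim. The gain is at least $P(C|\tau)\ge p$.
\item[(vi)] \textit{If $\tau\in C$ neither learns nor claims, learn and claim the true state}, keeping the rest of the message fixed. By (iv), the gain is at least $p/2$.
\end{enumerate}
Each change raises the expected transfer by at least $R\beta$. Changes (i)--(iv) affect neither the outcome nor the learning cost, so they are profitable whatever $\widetilde u_i$ and $\widetilde c_i$ are. Changes (v) and (vi) concern normal types and cost at most $\overline u$ and $\overline c$, respectively. They are profitable too.

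Every plan that violates (a), (b), or (c) admits one of these changes. Thus all unrestricted best replies satisfy the restrictions, and $\sigma$ is an equilibrium of the unrestricted game. If all types are normal, Lemma \ref{L1} with $\eta=0$ gives $C=T$, and the truthful plan is each type's unique best reply. This proves Theorem \ref{T1}. \qed

\subsection{Robustness to Trembles, Noise, and Payoffs from Messages}
I use the models of trembles and noise in Section 4.3 of PS. An agent who learns now observes a signal $s_i$ from a finite set, and his plan assigns a message to each signal. The triple $(\theta,s_1,s_2)$ is independent of $\omega$. Say that \textit{noise is at most $\nu$} if two conditions hold. First, there are maps $h_i$ from signals to states such that, for each $i$,
\[
\Pr\big(h_{-i}(s_{-i})=h_i(s_i)\,\big|\,s_i\big)\ge1-\nu\ \text{ for every }s_i,\qquad\Pr\big(h_i(s_i)=\theta\big)\ge1-\nu.
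\]
Second, each agent's message is independently replaced, with a fixed probability of at most $\nu$, by a draw from a fixed distribution.

\begin{Theorem}\label{T2}
For every $f$ and $\overline\psi\ge0$, there are a finite mechanism and $\overline\nu>0$ with the following property. For every $q\in\mathcal Q_\kappa$ and every $\eta$-perturbation with $|\psi_1|,|\psi_2|\le\overline\psi$, if noise is at most $\nu\le\overline\nu$, then there is an equilibrium $\sigma$ with
\[
\err(\sigma)\le(1+\varepsilon)\eta+(1+1/\kappa)\nu.
\]
\end{Theorem}
\begin{proof}
Use the same rule with $R\beta/4>\overline u+\overline c+2\overline\psi$. Keep the sets $C$ and $Z$, and replace the learned state by $h_i(s_i)$ in (a)--(c) and (i)--(vi).

Ignore trembles at first, and let $\nu\le\kappa/2$. The probability that $h_{-i}(s_{-i})=j$ lies in $[\kappa/2,1-\kappa/2]$. With this probability in place of $q(j)$, the gain in (i) is still at least $\alpha$. The gain in (iii) is at least $\kappa b/2-\beta=\beta$. Given $s_i$, the two signals indicate different states with probability at most $\nu$. The gain is therefore at least $\beta-\nu$ in (ii), at least $p/2-(K+1)\nu$ in (iv) and (vi), and at least $p-2\nu$ in (v).

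Trembles alter each gain by at most $8\nu\max|t_i|/R$, and this ratio does not depend on $R$. For small $\overline\nu$, each change thus raises the expected transfer by at least $R\beta/4$. It lowers the expectation of $\psi_i$ by at most $2\overline\psi$. Changes (i)--(iv) still leave the outcome and the learning cost unaffected. So all six changes remain profitable, and an equilibrium of the restricted game is again an equilibrium.

Conditional on $\theta$, the lottery $f(\theta)$ is implemented unless agent 1 lies outside $C$, trembles, or has $h_1(s_1)\ne\theta$. These events have probabilities at most $(1+\varepsilon)\eta$, $\nu$, and $\nu/\kappa$.
\end{proof}

\subsection{Optimality of the Error Bound}
PS state a linear lower bound on the error (their Corollary 1) and remark that its coefficient is $1$ for deterministic objectives. Here is a direct proof of that coefficient as $\eta\to0$. Theorem \ref{T1} supplies the matching upper bound.

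\begin{Proposition}\label{P1}
Suppose that $f(\theta^1)$ and $f(\theta^2)$ have disjoint supports. For every prior, finite mechanism, $\eta\in(0,1)$, and $h\in(0,\eta)$, there is a cheap-talk $\eta$-perturbation in which every equilibrium has error at least $\eta(1-\eta)-h$.
\end{Proposition}
\begin{proof}
Let $S$ be the support of $f(\theta^2)$. Give $\omega_0,\omega_1,\omega_2$ probabilities $1-\eta$, $h$, and $\eta-h$. Agent 1 has a normal type $\{\omega_0\}$ and an abnormal type $\{\omega_1,\omega_2\}$. Agent 2 has a normal type $\{\omega_0,\omega_1\}$ and an abnormal type $\{\omega_2\}$. The abnormal types have utilities
\[
\widetilde u_1=H\one\{\omega=\omega_1,\ \theta=\theta^2,\ y\in S\},\qquad\widetilde u_2=H\one\{y\in S\},
\]
and costs so large that they never learn.

In an equilibrium, let $x_2$ be the normal agent 2's mixed message in state $\theta^2$, and let $a=\max_{m_1}g(m_1,x_2)(S)$. The error in state $\theta^2$ is at least $(1-\eta)(1-a)$.

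Transfers are bounded, so we can fix $H$ large enough that the following holds in every equilibrium. The abnormal agent 1 sends a mixed message $x_1$ with $g(x_1,x_2)(S)\ge a-h/2$. The abnormal agent 2, who can imitate $x_2$, obtains $S$ with probability at least $a-h$. As neither learns, this probability is the same in every state. The error in state $\theta^1$ is then at least $(\eta-h)(a-h)$. Use the first bound if $a\le1-\eta$ and the second otherwise.
\end{proof}

\section{Stronger Notions of Robust Implementation}\label{sec5}
Call a type \textit{$\delta$-normal} if it is normal and $|\psi_i|\le\delta$ at each of its circumstances. In an \textit{$(\eta,\delta)$-perturbation}, both agents are $\delta$-normal with probability at least $1-\eta$. The other types' payoffs are unrestricted. The case $\delta=0$ corresponds to the robustness of Kajii and Morris (1997). Small positive $\delta$ corresponds to the strict robustness of Morris, Oyama and Takahashi (2023). There are no trembles or noisy signals in this section.

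\subsection{Rare Types with Arbitrary Payoffs}
\begin{Theorem}\label{T3}
For every $f$, there is a finite mechanism such that, for every $q\in\mathcal Q_\kappa$ and every $(\eta,0)$-perturbation, some equilibrium has error at most $(2+\varepsilon)\eta$.
\end{Theorem}
\begin{proof}
Let $p=\varepsilon/8$, and choose $R$ with $\kappa(Rp-\overline u)>\overline c$. Agent $i$ sends a \textit{guess} $a_i\in\Theta$ and a \textit{reference} $r_i\in\Theta\cup\{\emptyset\}$. The outcome is $f(a_1)$, and $t_i=R\one\{a_i=r_{-i}\}$. A $0$-normal type's own reference has no effect on his payoff.

Let $G$ be the set of $0$-normal types and let $B=T\setminus G$. Choose $C\subset G$ to maximize $\frac12e(C,C)-e(C,B)-p\mu(C)$. As in Lemma \ref{L1}, a maximizer exists and
\begin{equation}\label{margin}
P(C|\tau)-P(B|\tau)\ge p\quad\text{for every }\tau\in C.
\end{equation}
Let $d=1-\frac12e(C,C)$. The probability that exactly one agent is $0$-normal is $e(G,B)\le\eta$. Comparing $C$ with $G$ therefore gives
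\[
d\le\eta+e(G\setminus C,B)+p\mu(G\setminus C)\le2\eta+2pd,
\]
so $d\le2\eta/(1-2p)\le(2+\varepsilon)\eta$.

Take an equilibrium of the restricted game in which types in $C$ learn and send $(\theta,\theta)$, types in $G\setminus C$ send the reference $\emptyset$, and types in $B$ are unrestricted. The restriction costs types in $G\setminus C$ nothing. For $\tau\in C$, a correct guess is matched with probability at least $P(C|\tau)$ in each state, and an incorrect guess with probability at most $P(B|\tau)$. By (\ref{margin}), an incorrect guess loses at least $Rp-\overline u$. Without learning, he guesses incorrectly with probability at least $\kappa$. His prescribed plan is therefore optimal. The profile is an unrestricted equilibrium with error at most $d$.
\end{proof}

\subsection{Impossibility under Small Message Costs}
Unlike the Claim-and-Endorse Rule, the last mechanism relies on indifference, and a small cost of sending references would undo it. The next result shows that this weakness cannot be repaired.

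\begin{Theorem}\label{T4}
Fix states $\theta^1,\theta^2$ and payoffs $(u_i,c_i)$ with $u_i(\theta^1,\cdot)=u_i(\theta^2,\cdot)$ for both agents. Suppose that either $c_1=c_2=0$ or $q(\theta^1)=q(\theta^2)$. For every $f$, every finite mechanism, and all $\eta,\delta,\gamma>0$, there is a perturbation with finitely many circumstances such that:
\begin{enumerate}
\item with probability at least $1-\eta$, each agent $i$ knows that his payoff is
\begin{equation}\label{regular}
t_i-c_i\chi_i+u_i(\theta,y)-\xi(m_i),
\end{equation}
where $\xi\in[0,\delta]^{M_i}$ depends only on his own type;
\item every equilibrium has error at least $\frac12\|f(\theta^1)-f(\theta^2)\|_{\mathrm{TV}}-\gamma$.
\end{enumerate}
\end{Theorem}

Taking $u_i=0$ and $c_i=0$ shows that, for every prior and all $\overline u,\overline c$, no non-constant $f$ can be implemented robustly against $(\eta,\delta)$-perturbations with $\delta>0$. In the example of Section \ref{sec2}, this remains true even if the planner knows the cost $c$ exactly.

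The idea of the proof is to place types on a half-circle and to join their behavior in $\theta^1$ to their behavior in $\theta^2$, forming a full circle. The equilibrium conditions are then invariant under rotation. Informative solutions come in circles, so they can all be destroyed by a small change in these conditions. Rare types make both the joint and the change.

Call a type with payoff (\ref{regular}) \textit{regular}. Choose $S\subset Y$ with $f(\theta^1)(S)-f(\theta^2)(S)=\|f(\theta^1)-f(\theta^2)\|_{\mathrm{TV}}$. It suffices to ensure that every equilibrium satisfies
\begin{equation}\label{goal}
D(\sigma)\equiv g_\sigma(\theta^1)(S)-g_\sigma(\theta^2)(S)\le2\gamma.
\end{equation}
If one agent has only one message, give the other a vector $\xi$ for which his best message in $\theta^1$ is unique. It is also his unique best message in $\theta^2$, so $D(\sigma)=0$. Assume from now on that both agents have at least two messages.

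\paragraph{Step 1: Smoothed Best Replies} A \textit{behavior} of agent $i$ is an element of $X_i=\Delta(M_i)^\Theta$, giving his mixed message in each state. A regular type's best replies depend only on $\xi$ and on his opponent's expected behavior $v\in X_{-i}$, which I call his \textit{belief}. Each of his optimal plans induces a map $s:\Theta\to M_i$ that maximizes
\[
\sum_\theta q(\theta)\Big[t_i(s(\theta),v(\theta))+u_i\big(\theta,g(s(\theta),v(\theta))\big)-\xi(s(\theta))\Big]-c_i\one\{s\text{ is non-constant}\}.
\]

Let $\xi$ be uniform on $[0,\delta]^{M_i}$. The probability that two distinct maps $s,s'$ are both within $h$ of the maximum is $O(h)$, uniformly in $v$. To see this, suppose first that they induce different unconditional distributions of messages. Their payoff difference is then affine in $\xi$, with a nonzero gradient that does not depend on $v$, and the bound follows. Otherwise both maps are non-constant. In a state $\theta$ where they differ, both $s(\theta)$ and $s'(\theta)$ must then be within $h/q(\theta)$ of the best payoff for that state. This confines $\xi(s(\theta))-\xi(s'(\theta))$ to an interval of length $O(h)$.

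So the optimal map is almost surely unique. Let $F_i(v)\in X_i$ be the expected behavior it induces. Moving $v$ by $h$ moves payoffs by $O(h)$ and so changes the optimal map with probability $O(h)$. Hence $F_i$ is Lipschitz. If $\iota$ exchanges the coordinates $\theta^1$ and $\theta^2$, then
\begin{equation}\label{swap}
F_i(\iota v)=\iota F_i(v).
\end{equation}
This follows from symmetry when $q(\theta^1)=q(\theta^2)$, and from state-by-state optimization when $c_i=0$.

Let $\Xi_i^L$ be finite grids whose uniform distributions converge weakly to the distribution of $\xi$ as $L\to\infty$. We will use the following fact.
\begin{quote}
($*$) If, for each $\xi\in\Xi_i^L$, a regular type best replies to some belief within $1/L$ of $v$, then the average behavior of these types is $F_i(v)+o(1)$, uniformly in $v$.
\end{quote}
By compactness and continuity of $F_i$, it suffices to check this along sequences $v^L\to v$. For almost every $\xi$, the optimal map is unique and constant on a neighborhood of $(v,\xi)$. Weak convergence then gives ($*$).

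Finally, let $D(x_1,x_2)$ be the difference in (\ref{goal}) when the agents independently follow behaviors $x_1$ and $x_2$. It is affine in each argument, is bounded by $1$ in absolute value, and satisfies $D(\iota x_1,\iota x_2)=-D(x_1,x_2)$.

\paragraph{Step 2: An Equation on the Circle} Let $k(z)$ be the probability density on $\mathbb R/2\pi\mathbb Z$ proportional to $(1+\cos z)^N$. It concentrates at $0$ as $N$ grows. We can therefore fix $N$ and $\lambda\in(0,1)$ so that
\begin{equation}\label{residual}
r^*\equiv1-\frac{1-\lambda}2\int_0^\pi\!\!\int_0^\pi k(z-z')\min\{\sin z,\sin z'\}\,dz'\,dz<\frac{\min\{\eta,\gamma\}}4.
\end{equation}

Let $\mathcal V$ be the set of pairs $v=(v_1,v_2)$ in which $v_i$ is an $X_{-i}$-valued trigonometric polynomial of degree at most $N$ with $v_i(z+\pi)=\iota v_i(z)$. This set is compact, convex, and finite-dimensional. The constant pair $v^0$ of uniform distributions lies in its relative interior. Let $V$ be the span of $\mathcal V-v^0$. The rotations $(\rho_\phi v)(z)=v(z-\phi)$ fix $v^0$ and preserve $\mathcal V$. They preserve the $L^2$ inner product on $V$, and hence Lebesgue measure. Define
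\begin{align*}
\Psi(v)_i(z)&=\int_0^{2\pi}k(z-z')F_{-i}(v_{-i}(z'))\,dz',\qquad\qquad\Phi(v)=(1-\lambda)\Psi(v)+\lambda v^0,\\
J(v)&=\frac14\int_0^{2\pi}\exp(\mathrm iz)\,D\big(F_1(v_1(z)),\Psi(v)_1(z)\big)\,dz.
\end{align*}
By (\ref{swap}), $\Phi$ maps $\mathcal V$ into itself. It is Lipschitz and commutes with rotations. The function $J$ is continuous, and $J(\rho_\phi v)=\exp(\mathrm i\phi)J(v)$.

Let $\mathcal V_+$ be the set where $J$ is real and positive. Its rotations are disjoint, have equal measure, and lie in a bounded set. So $\mathcal V_+$ has measure zero in $v^0+V$. Its image under the Lipschitz map $v\mapsto v-\Phi(v)$ then has measure zero in $V$. Choose $\zeta_0\in V$ outside this image and so small that $v^0+\zeta_0/\lambda\in\mathcal V$. Define a continuous function on $\mathbb C$ by $\zeta(0)=0$ and
\[
\zeta(J)=\min\{1,|J|/\gamma\}\,\rho_{\arg J}\,\zeta_0.
\]
For every $v\in\mathcal V$,
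\begin{equation}\label{nosolution}
v=\Phi(v)+\zeta(J(v))\quad\Longrightarrow\quad|J(v)|<\gamma.
\end{equation}
Otherwise $v'=\rho_{-\arg J(v)}v$ would lie in $\mathcal V_+$ and satisfy $v'-\Phi(v')=\zeta_0$.

\paragraph{Step 3: Feedback through Rare Types} I describe the prior on $\Omega$ by positive weights, to be normalized at the end. A circumstance specifies which two types meet. Since $\psi_i$ can cancel transfers, we can give a non-regular type any payoff from states and messages at each circumstance.

\begin{Lemma}\label{L2}
Let $x$ list the behaviors of finitely many regular types. Let $Q(x)\in X_j$ be continuous in $x$, and let $h>0$. One can add finitely many types and circumstances, of arbitrarily small total weight, so that a specified group of new types of agent $j$ has average behavior within $h$ of $Q(x)$ in every equilibrium. This remains true if further circumstances are added in which the new types have payoff zero.
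\end{Lemma}
\begin{proof}
A \textit{gate} is a type whom a large cost deters from learning and large penalties confine to two messages, labeled $0$ and $1$. His \textit{output} is the probability that he sends $1$. His gain from sending $1$ can be made a positive multiple of any affine function of the behaviors of finitely many opposing types. To arrange this, let him meet each of them in a new circumstance, and choose his payoff from $1$ there as a function of the state and the opposing message. These circumstances can have any positive weights, since payoffs can be rescaled. He has payoff zero in all other circumstances, including those in which later gates observe him.

Call a continuous function of $x$ \textit{readable by $i$} if, for each tolerance, we can add gates so that a fixed affine function of the outputs of agent $-i$'s gates is within that tolerance of it in every equilibrium. These functions form a vector space that contains the constants and is closed under uniform limits.

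Suppose that $\varphi$ is readable by $i$, or is an affine function of agent $-i$'s behaviors. Let $U:\mathbb R\to\mathbb R$ be continuous. Then $U\circ\varphi$ is readable by $-i$. Indeed, let $\widetilde\varphi$ be the approximation to $\varphi$, and take a fine grid $d_0<\dots<d_H$ covering its range. For each $a\ge1$, add a gate of agent $i$ whose gain is proportional to $\widetilde\varphi-d_a$. Its output $o_a$ is $1$ if $\widetilde\varphi>d_a$ and $0$ if $\widetilde\varphi<d_a$. Hence
\[
U(d_0)+\sum_{a\ge1}\big(U(d_a)-U(d_{a-1})\big)o_a
\]
lies between values of $U$ at grid points within one step of $\widetilde\varphi$. It therefore approximates $U\circ\varphi$.

Taking $U$ to be the identity shows that the two agents can read the same functions, and that these include all affine functions of $x$. They thus include all powers of affine functions, which span the polynomials. By the Weierstrass theorem, every continuous function of $x$ is readable.

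Now number agent $j$'s messages, and let $Q_{\theta,m}$ be the probability that $Q(x)$ assigns to the first $m$ messages in state $\theta$. Approximate it within $h'$ by an affine function $\widetilde Q_{\theta,m}$ of the outputs of agent $-j$'s gates. Add types $a=1,\dots,H$ of agent $j$ who learn for free. Since gates behave identically in all states, we can make type $a$'s expected payoff from $m$ in state $\theta$ proportional to
\[
\sum_{m'<m}\big(a/H-\widetilde Q_{\theta,m'}\big).
\]
Comparing $m$ with its neighbors shows that it is optimal only if $Q_{\theta,m-1}-h'\le a/H\le Q_{\theta,m}+h'$. The group's frequency of $m$ thus exceeds its target by at most $2h'+1/H$. Both the frequencies and the targets sum to one, so small $h'$ and large $H$ give the result.
\end{proof}

\paragraph{Step 4: The Perturbation} For $L>N$ and $l=1,\dots,2L$, let
\[
z_l=\frac{\pi(l-1/2)}L,\qquad k_l(z)=\frac\pi Lk(z-z_l).
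\]
Since $k$ is a trigonometric polynomial of degree less than $2L$, we have $\sum_lk_l(z)=1$.

For each $l\le L$ and $\xi\in\Xi_i^L$, agent $i$ has one regular type, said to be at \textit{site} $l$. Let $x_{i,l}$ be the average behavior at this site, and put $x_{i,l+L}=\iota x_{i,l}$. Define
\begin{align*}
\widehat\Psi(x)_i(z)&=\sum_{l=1}^{2L}k_l(z)x_{-i,l},\qquad\quad\widehat J(x)=\frac\pi{4L}\sum_{l=1}^{2L}\exp(\mathrm iz_l)\,D\big(x_{1,l},\widehat\Psi(x)_1(z_l)\big),\\
\widehat v(x)&=(1-\lambda)\widehat\Psi(x)+\lambda v^0+\zeta(\widehat J(x)).
\end{align*}
Both $\widehat\Psi(x)$ and $v^0+\zeta(\widehat J(x))/\lambda$ lie in $\mathcal V$, so $\widehat v(x)$ does too. For $l,l'\le L$, set
\[
a_l=\frac\pi{2L}\sin z_l,\qquad w_{ll'}=(1-\lambda)k_{l'}(z_l)\min\{a_l,a_{l'}\},\qquad r_l=a_l-\sum_{l'\le L}w_{ll'}\ge\lambda a_l.
\]
The weights $w_{ll'}$ are symmetric, and $r\equiv\sum_lr_l$ converges to $r^*$ as $L\to\infty$. The continuous function
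\[
Q_{i,l}(x)=\frac1{r_l}\Big(a_l\,\widehat v(x)_i(z_l)-\sum_{l'\le L}w_{ll'}x_{-i,l'}\Big)
\]
takes values in $X_{-i}$. Its coordinates sum to one in each state, and they are nonnegative because $\widehat v(x)\ge(1-\lambda)\widehat\Psi(x)$ coordinatewise.

Let agent 1's site $l$ meet agent 2's site $l'$ with total weight $w_{ll'}$. Let agent $i$'s site $l$ also meet, with total weight $r_l$, a group supplied by Lemma \ref{L2} for $Q_{i,l}$. In each meeting, the two types are drawn independently and uniformly from their sites or groups. Let $r'$ be the total weight of the auxiliary circumstances used in Lemma \ref{L2}. Choose the tolerances and $r'<\min\{\eta,\gamma\}/4$ so small that, in every equilibrium,
\begin{equation}\label{belief}
\text{each type of agent $i$ at site $l$ has a belief within $1/L$ of }\widehat v(x)_i(z_l).
\end{equation}
The total weight is
\[
\overline w=\sum_{l,l'}w_{ll'}+2r+r'\ge\sum_la_l=\frac{\pi/(2L)}{\sin(\pi/(2L))}\ge1.
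\]
For large $L$, (\ref{residual}) shows that some agent is non-regular with probability at most $2r+r'<\eta$.

It remains to prove (\ref{goal}) for large $L$. The terms $l$ and $l+L$ in $\widehat J$ are equal, so
\[
\operatorname{Im}\widehat J(x)=\sum_{l\le L}\sum_{l'\le2L}a_lk_{l'}(z_l)D(x_{1,l},x_{2,l'}).
\]
This differs from $\sum_{l,l'\le L}w_{ll'}D(x_{1,l},x_{2,l'})$ by at most $r$. The latter sum differs from $\overline wD(\sigma)$ by at most $2r+r'$. As $3r+r'<\gamma$ for large $L$, any equilibrium with $D(\sigma)>2\gamma$ has $|\widehat J(x)|>\gamma$.

Suppose that such equilibria exist for infinitely many $L$, with behaviors $x^L$. Along a subsequence, $\widehat v(x^L)$ converges uniformly to some $v\in\mathcal V$. By (\ref{belief}), ($*$), and (\ref{swap}),
\[
\max_{i,\ l\le2L}\big\|x^L_{i,l}-F_i(v_i(z_l))\big\|\to0.
\]
The Riemann sums therefore converge: $\widehat\Psi(x^L)\to\Psi(v)$ and $\widehat J(x^L)\to J(v)$. It follows that $v=\Phi(v)+\zeta(J(v))$ and $|J(v)|\ge\gamma$, contradicting (\ref{nosolution}). This proves Theorem \ref{T4}. \qed

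\section{Conclusion}\label{sec6}
Robust implementation with costly information requires neither a generic prior nor a bound on the costs of rare types. Contagion can be made negligible relative to the probability of those types. The planner can also accommodate bounded payoffs from messages for all types, or arbitrary ones for rare types, but not both at once.

Three questions are left open. The Claim-and-Endorse Rule uses exponentially many messages, whereas PS need $2n-1$ for a generic prior, and I have not tried to minimize this number. I do not know whether the coefficient $2$ in Theorem \ref{T3} is optimal. Finally, Theorem \ref{T4} does not cover a planner who knows that normal types have a specific positive cost and that all states have different probabilities.

The model, the trial example, and the method of solving a restricted game and then removing the restrictions come from PS. Their bound on contagion uses the critical path lemma of Kajii and Morris (1997), and the chain of types in the example goes back to Rubinstein (1989). Lemma \ref{L1} instead maximizes a potential over sets of types, following Ui (2001), Morris and Ui (2005), and Oyama and Takahashi (2020). The new ingredient is the endorsement. It lets true claims spread through the type space while keeping uninformed claims unprofitable.

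Scoring one agent against another's report is the basis of peer prediction (Miller, Resnick and Zeckhauser 2005), and two-part reports appear in Prelec (2004). Theorem \ref{T3} uses these devices to keep false messages from spreading.

Theorem \ref{T4} uses rare types whose behavior responds to that of the other types. Takahashi (2020) and Hoshino and Ui (2026) show by example that such types can upset equilibria that survive types with dominant actions. The use of players as gates in Lemma \ref{L2} is borrowed from the complexity theory of Nash equilibrium (Daskalakis, Goldberg and Papadimitriou 2009). Here these ideas are combined with the rotation argument to obtain an obstruction that applies to every finite mechanism.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Daskalakis, C., P. Goldberg and C. Papadimitriou (2009), ``The Complexity of Computing a Nash Equilibrium,'' \textit{SIAM Journal on Computing} 39, 195--259.
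\item Hoshino, T. and T. Ui (2026), ``A Unique Potential Maximizer Need Not Be Robust,'' arXiv:2612.40977.
\item Kajii, A. and S. Morris (1997), ``The Robustness of Equilibria to Incomplete Information,'' \textit{Econometrica} 65, 1283--1309.
\item Miller, N., P. Resnick and R. Zeckhauser (2005), ``Eliciting Informative Feedback: The Peer-Prediction Method,'' \textit{Management Science} 51, 1359--1373.
\item Morris, S., D. Oyama and S. Takahashi (2023), ``Strict Robustness to Incomplete Information,'' \textit{Japanese Economic Review} 74, 357--376.
\item Morris, S. and T. Ui (2005), ``Generalized Potentials and Robust Sets of Equilibria,'' \textit{Journal of Economic Theory} 124, 45--78.
\item Oyama, D. and S. Takahashi (2020), ``Generalized Belief Operator and Robustness in Binary-Action Supermodular Games,'' \textit{Econometrica} 88, 693--726.
\item Pei, H. and B. Strulovici (2021), ``Robust Implementation with Costly Information,'' arXiv:2112.06032.
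\item Pei, H. and B. Strulovici (2025), ``Robust Implementation with Costly Information,'' \textit{Review of Economic Studies} 92, 476--505.
\item Prelec, D. (2004), ``A Bayesian Truth Serum for Subjective Data,'' \textit{Science} 306, 462--466.
\item Rubinstein, A. (1989), ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \textit{American Economic Review} 79, 385--391.
\item Takahashi, S. (2020), ``Non-Equivalence between All and Canonical Elaborations,'' \textit{Japanese Economic Review} 71, 43--57.
\item Ui, T. (2001), ``Robust Equilibria of Potential Games,'' \textit{Econometrica} 69, 1373--1380.
\end{list}
\end{document}
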